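\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\PKZ}{\mathcal P_{\mathrm{KZ}}}
\newcommand{\Pmot}{\mathcal P_{\mathrm{mot}}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
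\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Kontsevich--Zagier exponential periods]{The exponential periods of Kontsevich and Zagier are motivic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J81, 14P10; Secondary 14F40, 32B20, 42B20}
\keywords{Exponential periods, exponential motives, oscillatory integrals, rectilinearization of semialgebraic functions, Igusa zeta functions}

\begin{abstract}
We prove that the exponential periods of Kontsevich and Zagier, defined by absolutely convergent integrals with no condition on the phase, are exactly the periods of effective exponential motives. This disproves a conjecture of Commelin, Habegger and Huber. The same ring contains the values of regularized, improper and iterated oscillatory integrals. We also show that each of its elements is the integral of one fixed function over a compact semialgebraic set, which answers a question of Waldschmidt.
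\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that the elementary and the motivic definitions of exponential periods give the same numbers, see Theorem \ref{thm:A}.

The elementary definition is due to Kontsevich and Zagier \cite[\S4.3]{KZ}. It asks for an absolutely convergent integral
\begin{equation}\label{eq:KZ}
\int_D g(x)e^{-f(x)}\dd x,
\end{equation}
where the set $D\subset\RR^n$ and the functions $f,g:D\to\CC$ are semialgebraic, with algebraic coefficients. Write $\PKZ$ for the ring of these numbers. The motivic definition, due to Fres\'an and Jossen \cite{FJ}, pairs twisted de Rham classes with rapid decay cycles, that is, with chains along whose unbounded ends $\Re f$ tends to $+\infty$. Write $\Pmot$ for the resulting ring of periods of effective exponential motives. Details on both rings are in Section \ref{sec:periods}.

Commelin, Habegger and Huber \cite{CHH} proved that $\Pmot\subset\PKZ$. When $e^{-f}$ oscillates, the domain $D$ in \eqref{eq:KZ} is in general not a rapid decay cycle, and in \cite[Section 5]{CHH} they conjectured that the inclusion is strict. Our main result is that it is an equality.

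\begin{introtheorem}[Proof in Section \ref{sec:proofs}]\label{thm:A}
One has $\PKZ=\Pmot$.
\end{introtheorem}

It is not necessary to invert $\pi$. By \cite{CHH}, it follows that the real and imaginary parts of \eqref{eq:KZ} are, up to sign, volumes of compact sets definable without parameters in the o-minimal structure generated by $\exp$ and $\sin|_{[0,1]}$. This holds even when the integrand is not definable in any o-minimal structure.

Many oscillatory integrals do not converge absolutely. We treat them by means of the next result.

\begin{introtheorem}[Proof in Section \ref{sec:proofs}]\label{thm:B}
Let $D\subset\RR^n$, $f,g:D\to\CC$ and $h:D\to\RR_{>0}$ be semialgebraic. Suppose that
\[
Z(s)=\int_D h^s g\,e^{-f}\dd x
\]
converges absolutely when $\Re s$ lies in some nonempty open interval. Then $Z$ extends to a meromorphic function on $\CC$, its poles are rational, and its Laurent coefficients at any rational point lie in $\Pmot$.
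\end{introtheorem}

\begin{introcorollary}[Proof in Section \ref{sec:proofs}]\label{cor:C}
Let $X\subset\RR^m$, $D\subset X\times\RR^n$ and $f,g:D\to\CC$ be semialgebraic, with $\Re f$ bounded below. Suppose that the fiber integral
\[
F(t)=\int_{D_t}g(t,x)e^{-f(t,x)}\dd x
\]
converges absolutely for almost every $t\in X$.
\begin{enumerate}
\item If $F$ is integrable over $X$, then $\int_XF\dd t$ lies in $\Pmot$.
\item Let $X=(0,1)$, and suppose that
\[
F(t)=\sum c_{r,l}\,t^r(\log t)^l+o(t^{r_0})\qquad(t\to0),
\]
with a finite sum over real numbers $r\le r_0$ and integers $l\ge0$. Then every $c_{r,l}$ lies in $\Pmot$. In particular, if $F(t)$ has a finite limit as $t\to0$, then the limit lies in $\Pmot$.
\end{enumerate}
\end{introcorollary}

In (1), the function $ge^{-f}$ need not be integrable over $D$. Part (2) covers improper integrals along arbitrary semialgebraic exhaustions, Abel regularizations, and Hadamard finite parts.

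Finally, all of the data in \eqref{eq:KZ} can be moved into the domain.

\begin{introtheorem}[Proof in Section \ref{sec:single}]\label{thm:D}
A complex number $\alpha$ lies in $\Pmot$ if and only if
\[
\alpha=\int_K\exp\Big(\frac{x_1+\ii x_2}{x_3}\Big)\dd x_1\cdots\mathrm dx_d
\]
for some $d\ge3$ and some compact semialgebraic set $K\subset\RR^d$ on which the integrand is essentially bounded. If $\alpha$ is given by \eqref{eq:KZ} with real-valued $f$ and $g$, then $|\alpha|$ has such a presentation with the integrand $\exp(x_1/x_2)$.
\end{introtheorem}

\subsection{Motivation and context}
Conjectures on algebraic relations between periods are stated for motives, while the numbers one meets are given by integrals. For classical periods, the case $f=0$, the two definitions agree. This was stated in \cite{KZ}, and proofs are in \cite{BB} and \cite[Chapter 12]{HMS}. Theorem \ref{thm:A} is the corresponding statement for exponential periods. It places every number \eqref{eq:KZ} within the scope of the exponential period conjecture of \cite{FJ}.

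The closest earlier result is the comparison theorem of \cite{CHH,CH}, on which we rely. It identifies $\Pmot$ with the set of absolutely convergent integrals for which $f$ approaches infinity only in directions of strictly positive real part. We remove this condition. For $f=0$ and a compact domain, Theorem \ref{thm:B} is essentially the theorem of Belkale and Brosnan \cite{BB}, and the meromorphic continuation goes back to Bernstein--Gelfand \cite{BG} and Atiyah \cite{At}.

Viu-Sos \cite{VS} showed that a real classical period is, up to sign, the volume of a compact semialgebraic set. In the concluding section of \cite{VS} he records Waldschmidt's question of extending this to exponential periods. He suggests the form $\int_Ke^{q}\dd x$, with $K$ compact and $q$ a real rational function. Theorem \ref{thm:D} gives this form for real data, and its complex version in general, with a fixed $q$ in both cases.

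\subsection{Sketch of the proof and difference with the classical case}
For $f=0$, resolution of singularities turns the domain of a convergent integral into a relative cycle. For oscillatory integrals, no change of variables can produce a rapid decay cycle, since it leaves the values of $f$ unchanged. The domain has to be moved into complex space, as in the method of steepest descent (see \cite{Ph} for polynomial phases). The motion must respect the boundary of $D$ and the singularities of $f$ and $g$. We proceed as follows.

\begin{enumerate}
\item We cut $D$ into cubes on which $g\dd x$, and $f$ up to an additive constant, are monomials times units. The units are algebraic, and holomorphic near the closed cube (Theorem \ref{thm:res} and Proposition \ref{prop:prep}).
\item In each variable in which $f$ has a pole, we replace $[0,1]$ by an arc with the same endpoints. The faces stay in their complex hyperplanes, and $\arg f$ moves monotonically into the right half-plane. Analytic continuation in the exponents shows that the integral is unchanged (Proposition \ref{prop:base}). This gives Theorem \ref{thm:A}.
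\item On the same cubes, integration by parts makes the amplitude vanish to any prescribed order (Proposition \ref{prop:parts}). This gives Theorem \ref{thm:B} and, together with some positive reproducing kernels for the exponential, Theorem \ref{thm:D}.
\item For Corollary \ref{cor:C}, we make the integrand integrable over all of $D$ by a weight depending only on $t$ (Lemma \ref{lem:weight}). We then remove the weight with Theorem \ref{thm:B}.
\end{enumerate}

For subanalytic functions, the reduction of oscillatory integrals to monomial ones on cubes is carried out by Aizenbud, Cluckers, Raibaut and Servi \cite{ACRS}, using \cite{CM}. The device in (4), inserting a weight and removing it through complex powers, also comes from \cite{ACRS}. We need versions that keep all data algebraic and defined over the given field, and we prove them in full.

\begin{example}
Consider
\[
\int_1^\infty e^{-\ii t}\,t^{-2}\dd t=\int_0^1e^{-\ii/x}\dd x.
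\]
The phase $\ii/x$ tends to infinity along the imaginary axis. On the arc $z=x+\ii\eps x(1-x)$, with $\eps>0$, the phase $\ii/z$ tends to infinity in the direction $\pi/2-\arctan\eps$. So the arc is a rapid decay cycle.
\end{example}

Section \ref{sec:periods} recalls the definitions and the theorem of \cite{CHH}. Sections \ref{sec:base} and \ref{sec:parts} deal with monomial integrals. Section \ref{sec:res} contains the resolution result, and Section \ref{sec:final} the proofs of the statements above.

\section{Exponential periods}\label{sec:periods}

Fix a real closed subfield $R\subset\RR$ and put $k=R(\ii)$. The introduction describes the case $k=\overline\QQ$, and all its statements hold for any such $k$. From now on, \emph{semialgebraic} means defined by polynomial equations and inequalities with coefficients in $R$, where $\CC$ is identified with $\RR^2$. We use basic semialgebraic geometry, such as analytic cell decomposition, without comment, see \cite{BCR}.

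We write $\NN=\{0,1,2,\dots\}$ and use multi-index notation. The space $\RR^0$ is a point of measure $1$. For positive functions, $A\asymp B$ means that $A/B$ and $B/A$ are bounded.

\begin{defn}
Let $\PKZ$ be the set of values of the absolutely convergent integrals \eqref{eq:KZ}, with $n\ge0$ and with $D$, $f$, $g$ semialgebraic.
\end{defn}

This set is a $k$-algebra. For products, use Fubini's theorem. For sums, multiply the domains by unit cubes so that they lie in the same space and are disjoint.

A \emph{pseudo-orientation} of a semialgebraic set $G$ of dimension $d$ is an orientation of a smooth open semialgebraic subset whose complement has dimension less than $d$. Forms of degree $d$ are integrated over that subset.

\begin{defn}[{\cite{CHH}, \cite[Definition 9.3]{CH}}]\label{def:gnv}
A \emph{generalised naive exponential period} is a number $\int_Ge^{-f}\omega$, where
\begin{itemize}
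\item $G\subset\CC^N$ is a closed, pseudo-oriented semialgebraic set,
\item $f$ is a rational function and $\omega$ a rational differential form on $\mathbb A^N_k$, both regular on $G$,
\item $f:G\to\CC$ is proper, and every limit direction of $f(G)$ at infinity has strictly positive real part.
\end{itemize}
\end{defn}

Let $\Pmot$ be the ring of periods of effective exponential motives over $k$ \cite{FJ}. The following is all that we use about it.

\begin{theorem}[{\cite{CHH}, \cite[Theorem 13.4]{CH}}]\label{thm:CHH}
The integrals of Definition \ref{def:gnv} converge absolutely, and the set of their values is the ring $\Pmot$. This is also the set of values of the pairings
\[
H_n^{\mathrm{rd}}(X,Y,f)\times H^n_{\mathrm{dR}}(X,Y,f)\to\CC,
\]
where $X$ is a variety over $k$, $Y$ a closed subvariety, and $f$ a regular function on $X$.
\end{theorem}

\begin{remark}\label{rem:easy}
Up to a set of smaller dimension, a pseudo-oriented set of dimension $d$ is a finite disjoint union of images of open subsets of $\RR^d$ under semialgebraic diffeomorphisms. Pulling back, we see that any absolutely convergent integral $\int_Ge^{-f}\omega$, with rational $f$ and $\omega$, lies in $\PKZ$. So allowing differential forms does not enlarge $\PKZ$, and $\Pmot\subset\PKZ$.
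\end{remark}

\section{Monomial integrals and rapid decay}\label{sec:base}

\subsection{Basic notation}
Let $\cN_n$ be the ring of semialgebraic functions $[0,1]^n\to\CC$ which extend holomorphically to a neighborhood of $[0,1]^n$ in $\CC^n$. It is stable under partial derivatives. Its invertible elements are those without zeros on $[0,1]^n$, and we call them \emph{units}.

\begin{lem}\label{lem:ext}
The holomorphic extension of any $V\in\cN_n$ is semialgebraic on every sufficiently small convex open semialgebraic neighborhood $\Omega$ of $[0,1]^n$.
\end{lem}
\begin{proof}
On $(0,1)^n$, the analytic functions $\Re V$ and $\Im V$ are algebraic over $R(x)$. Hence $Q(x,V(x))=0$ for an irreducible $Q\in k[x,T]$ of positive degree in $T$, and this identity extends to $\Omega$. Remove from $\Omega$ the zeros of the leading coefficient and of the discriminant of $Q$. Over the remaining dense connected set, $\{Q=0\}$ is a covering. The graph of $V$ is a connected component of this covering, so it is semialgebraic. Its closure in $\Omega\times\CC$ is the graph of $V$ over $\Omega$.
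\end{proof}

\begin{defn}\label{def:prepared}
A function $f$ on $(0,1)^n$ is a \emph{prepared phase} if
\[
f=x^{-a}U-c_0
\]
for some $a\in\NN^n$, $c_0\in\NN$ and unit $U$, such that, with $J=\{j\mid a_j>0\}$, the following hold on $[0,1]^n$:
\begin{enumerate}
\item $\Re U\ge0$, and either $\Im U\ge0$ everywhere or $\Im U\le0$ everywhere;
\item $|\partial_jU|<|U|/4$ for all $j\in J$.
\end{enumerate}
\end{defn}

For a prepared phase, $e^{-f}$ is bounded, and the restriction of $f$ to a face $\{x_j=1\}$ is again a prepared phase. If $j\notin J$, then $f$ is bounded as a function of $x_j$ when the other variables are fixed. By Tonelli's theorem, for any $b\in\RR^n$,
\begin{equation}\label{eq:exponents}
x^be^{-f}\in L^1((0,1)^n)\quad\Longrightarrow\quad b_j>-1\ \text{ for all }j\notin J.
\end{equation}

\subsection{Deformation of the cube}

\begin{prop}[Base case]\label{prop:base}
Let $f$ be a prepared phase, $V$ a unit and $b\in\ZZ^n$. If
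\[
I=\int_{(0,1)^n}x^bVe^{-f}\dd x
\]
converges absolutely, then $I$ lies in $\Pmot$.
\end{prop}
\begin{proof}
The conditions of Definition \ref{def:gnv} are not affected by adding an integer to the phase, so we may assume that $c_0=0$. We treat the case $\Im U\ge0$. In the other case one uses the complex conjugate arcs. By \eqref{eq:exponents}, we have $b_j\ge0$ for $j\notin J$.

\medskip\noindent\emph{Step 1. The deformation.}
Put $\gamma_\tau(t)=t+\ii\tau t(1-t)$. Define $\Phi_\tau(x)=z$ by $z_j=\gamma_\tau(x_j)$ for $j\in J$ and $z_j=x_j$ for $j\notin J$. Let
\[
E=\{x\in[0,1]^n\mid x_j>0\text{ for all }j\in J\}.
\]
By Lemma \ref{lem:ext}, there is a complex neighborhood $\Omega$ of $[0,1]^n$ on which $U$ and $V$ are holomorphic and semialgebraic, $U$ has no zero, and $|\partial_jU/U|\le1/4$ for $j\in J$. Choose a rational $\eps\in(0,1]$ such that $\Phi_\tau([0,1]^n)\subset\Omega$ for $0\le\tau\le\eps$, and such that $\eps\sum_{j\in J}(a_j+1)\le1$.

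For $x\in E$, let $\vartheta(\tau,x)$ be the continuous determination of $\arg f(\Phi_\tau(x))$ with $\vartheta(0,x)\in[0,\pi/2]$. With $z=\Phi_\tau(x)$, we have
\begin{align*}
\partial_\tau\vartheta
&=\Im\sum_{j\in J}\ii x_j(1-x_j)\Big(-\frac{a_j}{z_j}+\frac{\partial_jU}{U}(z)\Big)\\
&=\sum_{j\in J}(1-x_j)\Big[-\frac{a_j}{1+\tau^2(1-x_j)^2}+x_j\Re\frac{\partial_jU}{U}(z)\Big].
\end{align*}
As $a_j\ge1$ and $\tau\le1$, each square bracket lies between $-a_j-1/4$ and $-1/4$. Therefore
\begin{equation}\label{eq:arg}
-1\le\vartheta(\tau,x)\le\frac\pi2-\frac\tau4\sum_{j\in J}(1-x_j)
\qquad(0\le\tau\le\eps,\ x\in E).
\end{equation}
In particular, $|e^{-f}|\le1$ throughout the deformation.

Outside the compact subset of $E$ where $x_j\ge1/2$ for all $j\in J$, we get
\begin{equation}\label{eq:sector}
-1\le\vartheta(\eps,x)\le\frac\pi2-\frac\eps8.
\end{equation}
Moreover, $|f(\Phi_\eps(x))|\asymp x^{-a}$ on $E$. Hence there are constants $C_1,C_2>0$ with
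\begin{equation}\label{eq:decay}
\Re f(\Phi_\eps(x))\ge C_1x^{-a}-C_2\qquad(x\in E).
\end{equation}

\medskip\noindent\emph{Step 2. The integral does not change.}
For $\lambda\in\CC$, using principal branches, put
\[
H_\lambda(z)=\Big(\prod_{j\in J}z_j^\lambda\Big)z^bV(z)e^{-f(z)},\qquad
I_\tau(\lambda)=\int_{(0,1)^n}H_\lambda(\Phi_\tau(x))\prod_{j\in J}\gamma_\tau'(x_j)\dd x.
\]
First let $\lambda$ be real and large. Since $|e^{-f}|\le1$, the functions $H_\lambda$ and $\partial_jH_\lambda$, for $j\in J$, are bounded on the union of the sets $\Phi_\tau(E)$. We may thus differentiate $I_\tau(\lambda)$ under the integral sign. As $H_\lambda$ is holomorphic, the $\tau$-derivative of the integrand equals
\[
\sum_{j\in J}\frac{\partial}{\partial x_j}\Big(\ii x_j(1-x_j)\,H_\lambda(\Phi_\tau(x))\prod_{l\in J\smallsetminus\{j\}}\gamma_\tau'(x_l)\Big).
\]
The $j$-th expression in parentheses tends to zero at $x_j=0$ and at $x_j=1$, so the sum has integral zero. Thus $I_0(\lambda)=I_\eps(\lambda)$ for all large real $\lambda$.

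By \eqref{eq:decay}, the function $I_\eps(\lambda)$ is entire. By the absolute convergence of $I$, the function $I_0(\lambda)$ is holomorphic for $\Re\lambda>0$ and continuous for $\Re\lambda\ge0$. It follows that $I=I_0(0)=I_\eps(0)$.

\medskip\noindent\emph{Step 3. Conclusion.}
Consider the semialgebraic set
\[
G=\{(z,f(z),z^bV(z))\mid z\in\Phi_\eps(E)\}\subset\CC^{n+2}.
\]
Since $\Re\Phi_\eps(x)=x$, it is homeomorphic to $E$, and the open cube gives it a pseudo-orientation. The map $f\circ\Phi_\eps:E\to\CC$ is proper, because its modulus is comparable to $x^{-a}$. Hence $G$ is closed, and the coordinate $z_{n+1}$ is proper on $G$. By \eqref{eq:sector}, the limit directions of $z_{n+1}(G)$ at infinity have positive real part. So
\[
I=I_\eps(0)=\int_Ge^{-z_{n+1}}\,z_{n+2}\dd z_1\wedge\dots\wedge\mathrm dz_n
\]
is a generalised naive exponential period, and Theorem \ref{thm:CHH} applies.
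\end{proof}

\section{Integration by parts}\label{sec:parts}

In this section, fix a nonempty open interval $\Sigma\subset\RR$. Let $\Lambda\subset\QQ(s)$ be the ring of rational functions whose finite poles are all rational.

\begin{defn}
A \emph{basic integral} is a function
\begin{equation}\label{eq:basic}
I(s)=\int_{(0,1)^n}(x^cW)^s\,x^bVe^{-f}\dd x\qquad(\Re s\in\Sigma),
\end{equation}
where $b,c\in\ZZ^n$, $W$ is a positive unit, $V\in\cN_n$, $f$ is a prepared phase, and $x^{b+\sigma c}e^{-f}$ is integrable for every $\sigma\in\Sigma$. We say that it has \emph{order at least $N$} if $b_j\ge N$ for all $j$.
\end{defn}

By an \emph{upper face} of the cube we mean a face obtained by setting some of the coordinates, possibly none or all of them, equal to $1$.

\begin{prop}\label{prop:parts}
Let $I$ be the basic integral \eqref{eq:basic} and let $N\in\NN$. Then $I=\sum_\nu r_\nu I_\nu$, a finite sum, where $r_\nu\in\Lambda$ and each $I_\nu$ is a basic integral of order at least $N$ over an upper face, formed with the restrictions of $f$ and of $x^cW$. If $f$ and $V$ are real-valued, then so are the data of the $I_\nu$.
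\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $p\in\NN^n$, let $M_p$ be the $\Lambda$-module generated by the integrals \eqref{eq:basic} with $b+p$ in place of $b$ and with arbitrary $V\in\cN_n$. These are basic integrals, and $M_{p'}\subset M_p$ if $p'-p\in\NN^n$. Let $L$ be the $\Lambda$-module generated by the basic integrals over the faces $\{x_j=1\}$ which are formed with the restrictions of $f$ and $x^cW$. By the induction hypothesis, it suffices to prove that
\begin{equation}\label{eq:raise}
M_p\subset M_{p+e_j}+L\qquad\text{for all $p$ and $j$,}
\end{equation}
where $e_j$ is the $j$-th standard basis vector.

Let $a$, $U$ and $J$ be as in Definition \ref{def:prepared}. Put $H=(x^cW)^sx^{b+p}e^{-f}$ and $\beta_j=a_j+b_j+p_j+1+sc_j$. For $V\in\cN_n$, one computes
\begin{equation}\label{eq:parts}
\partial_j(x_jx^aVH)=\Big[\beta_jx^aV+x_jx^a\Big(\partial_jV+sV\frac{\partial_jW}{W}\Big)+(a_jU-x_j\partial_jU)V\Big]H.
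\end{equation}
We claim that the integral of the right hand side lies in $L$. Fix $s$ with $\Re s\in\Sigma$. For almost all values of the other variables, $H$ is integrable in $x_j$, and then so is the right hand side of \eqref{eq:parts}. So $x_jx^aVH$ has a limit as $x_j\to0$. The limit is zero, since $x^aVH$ is integrable in $x_j$. By Fubini's theorem, the integral of \eqref{eq:parts} over the cube equals the integral of $x^aVH$ over $\{x_j=1\}$, and the latter converges absolutely. The case $V=1$ of this last statement is the integrability required of a basic integral. This proves the claim.

If $j\in J$, then $a_jU-x_j\partial_jU$ is a unit by Definition \ref{def:prepared}(2), and the other terms in the bracket are divisible by $x^a$. Hence $M_p\subset M_{p+a}+L$. This inclusion is trivial when $J$ is empty, so it always holds. It gives \eqref{eq:raise} for $j\in J$.

If $j\notin J$, then all terms in the bracket except the first are divisible by $x_j$. By \eqref{eq:exponents}, $\beta_j$ is positive for $s\in\Sigma$. So it is a nonzero element of $\ZZ[s]$ of degree at most one, and it is invertible in $\Lambda$. Hence $M_{p+a}\subset M_{p+e_j}+L$, and \eqref{eq:raise} follows for $j\notin J$ as well.

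If $f$ is real, then $U$ is real, and the argument applies with only real-valued $V$.
\end{proof}

\section{A resolution result over the field $R$}\label{sec:res}

\begin{defn}
A function on $(0,1)^n$ is \emph{normal} if it is identically zero or of the form $x^aU$, with $a\in\ZZ^n$ and $U$ a unit. A \emph{chart} is a semialgebraic analytic diffeomorphism $\phi$ from $(0,1)^n$ onto an open subset of $\RR^n$, with normal Jacobian $\Jac\phi$. A \emph{decomposition} of a semialgebraic set $X\subset\RR^n$ is a finite family of charts whose images are pairwise disjoint subsets of $X$ and cover $X$ up to a set of dimension less than $n$.
\end{defn}

We say that $F$ is normal on a decomposition if $F\circ\phi$ is normal for each of its charts $\phi$. Products and quotients of nonzero normal functions are normal. A bounded nonzero normal function has $a\in\NN^n$, and so it extends to an element of $\cN_n$.

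A \emph{monomial map} is a map $x\mapsto(x^{m_1},\dots,x^{m_n})$, with linearly independent $m_1,\dots,m_n\in\NN^n$. It is linear in logarithmic coordinates, so it is a chart with image in $(0,1)^n$. Precomposition with a monomial map preserves charts and normal functions.

\begin{theorem}[Rectilinearization]\label{thm:res}
Given a semialgebraic set $X\subset\RR^n$ and finitely many semialgebraic functions $X\to\CC$, there is a decomposition of $X$ on which all of them are normal.
\end{theorem}

The subanalytic analogue is known, see \cite[Theorem 1.5]{CM} and \cite{ACRS}, and it rests on the preparation theorems of \cite{Pa,LR}. The proof below follows the classical method of Jung.

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. In Steps 1 and 2, we write the variables as $(x,y)\in\RR^{n-1}\times\RR$.

\medskip\noindent\emph{Step 1. Bands.}
Consider a set
\begin{equation}\label{eq:band}
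A=\{(x,y)\mid x\in B,\ \alpha(x)<w<\beta(x)\},\qquad w=\sigma(y-\xi(x)).
\end{equation}
Here $\sigma=\pm1$, the set $B$ and the real functions $\xi,\alpha,\beta$ on it are semialgebraic, and $0\le\alpha<\beta$. We also allow $\beta=+\infty$ identically, provided that $\alpha>0$. Let $\cG$ be a finite set of semialgebraic functions on $B$. We claim that $A$ has a decomposition on which $w$ and the members of $\cG$ are normal.

By induction, decompose $B$ so that the members of $\cG$, $\xi$, $\alpha$ and, if $\beta$ is finite, $\beta-\alpha$ are normal. Over each chart of $B$, introduce a last coordinate $t\in(0,1)$ by
\[
w=\alpha/t\quad\text{if }\beta=+\infty,\qquad w=\alpha+(\beta-\alpha)t\quad\text{otherwise.}
\]
This gives a decomposition of $A$. On a chart where $\beta=+\infty$ or $\alpha=0$, the function $w$ is normal. On any other chart, with coordinates $z$, we have $w=z^aU+z^bV$ for positive units $U$ and $V$.

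Subdivide $\RR_{\ge0}^n$ into $n$-dimensional rational simplicial cones, on each of which the linear form $\langle a-b,\cdot\rangle$ does not change sign. Integral generators of such a cone define a monomial map, whose image consists of those $z$ for which $(-\log z_j)_j$ lies in the interior of the cone. These maps form a decomposition of the cube. After composing with one of them, one of the two monomials divides the other, say $b-a\in\NN^n$. Then $w=z^a(U+z^{b-a}V)$, and the last factor is a positive unit. This proves the claim.

\medskip\noindent\emph{Step 2. Polynomials.}
We prove the theorem for $X=\RR^n$ and finitely many nonzero polynomials in $k[x,y]$, among which we include $y$. Outside a subset of $\RR^{n-1}$ of smaller dimension, each of them is a product of a function of $x$ and of factors $y-\theta_j(x)$, with semialgebraic complex-valued $\theta_j$.

By cell decomposition, up to a set of smaller dimension, we partition $\RR^n$ into open cells with the following properties on each cell.
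\begin{itemize}
\item One fixed function $\xi$ among the $\Re\theta_j$ is nearest to $y$, and $y-\xi$ has a constant sign $\sigma\ne0$. Put $w=\sigma(y-\xi)$ and $\eta_j=\sigma(\theta_j-\xi)$.
\item Either $w<1$ everywhere or $w>1$ everywhere.
\item For each $j$, either $|\eta_j|\le w$ everywhere or $w\le|\eta_j|$ everywhere.
\end{itemize}
Each cell has the form \eqref{eq:band}. On it, $|w-\eta_j|=|y-\theta_j|\ge w$, and hence $|\eta_j|\le2|w-\eta_j|$. So
\begin{equation}\label{eq:nocancel}
|w-\eta_j|\ge\tfrac12\max(w,|\eta_j|).
\end{equation}
By Step 1, we can make $w$, the $\eta_j$ and the factors depending only on $x$ normal. If $|\eta_j|\le w$, then $\eta_j/w$ is normal and bounded. So $1-\eta_j/w$ lies in $\cN_n$, and it is a unit by \eqref{eq:nocancel}. If $w\le|\eta_j|$, then $1-w/\eta_j$ is a unit for the same reason. In both cases, $y-\theta_j=\sigma(w-\eta_j)$ is normal.

\medskip\noindent\emph{Step 3. The general case.}
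Now let $x$ denote all $n$ variables. By cell decomposition, we may assume that $X$ is open and connected and that the given functions are analytic. We discard those which vanish identically. Each remaining function $F$ satisfies $Q_F(x,F(x))=0$ for an irreducible $Q_F\in k[x,T]$ with $Q_F(x,0)\ne0$. Take a nonzero $\Delta\in R[x]$ which vanishes on the boundary of $X$.

Apply Step 2 to $\Delta$ and to the nonzero coefficients and the discriminants of the $Q_F$. The image of each chart is connected and avoids the zeros of $\Delta$, so it is contained in $X$ or disjoint from $X$. The charts of the first kind form a decomposition of $X$. Let $\phi$ be one of them.

Choose a convex open neighborhood $\Omega\subset\CC$ of $[0,1]$ such that all the units that occur extend holomorphically and without zeros to $\Omega^n$. Then the coefficients of $Q_F(\phi(x),T)$ extend to $(\Omega\smallsetminus\{0\})^n$. The leading coefficient, the constant coefficient and the discriminant have no zeros there. So the roots are nonzero, and they form a covering of this space, whose fundamental group is $\ZZ^n$.

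Let $N=d!$, where $d$ bounds the degrees in $T$ of the $Q_F$, and put $\psi(x)=(x_1^N,\dots,x_n^N)$. Take a convex open neighborhood $\Omega_1$ of $[0,1]$ with $\psi(\Omega_1^n)\subset\Omega^n$. The monodromy of the covering is trivial on $N\ZZ^n$, so its pull-back to $(\Omega_1\smallsetminus\{0\})^n$ is trivial. Hence $F\circ\phi\circ\psi$ extends to a holomorphic function $\theta$ without zeros on $(\Omega_1\smallsetminus\{0\})^n$.

By the usual bounds for roots in terms of coefficients, the two functions $(x_1\cdots x_n)^M\theta^{\pm1}$ are locally bounded on $\Omega_1^n$ for large $M$. So they extend holomorphically to $\Omega_1^n$. Their product is a monomial, so each is a monomial times a holomorphic function without zeros. As $F\circ\phi\circ\psi$ is semialgebraic, it is normal. Since $\psi$ is a bijection of $(0,1)^n$, the charts $\phi\circ\psi$ form the required decomposition.
\end{proof}

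\begin{prop}\label{prop:prep}
Let $D\subset\RR^n$, $f,g:D\to\CC$ and $h:D\to\RR_{>0}$ be semialgebraic. Suppose that $h^\sigma ge^{-f}$ is integrable for some $\sigma\in\RR$. Then $\{g\ne0\}$ has a decomposition such that, for each chart $\phi$, the function $f\circ\phi$ is a prepared phase, and $h\circ\phi$ and $(g\circ\phi)|\Jac\phi|$ are normal and nonzero.
\end{prop}
\begin{proof}
We may assume that $g$ has no zeros. First apply Theorem \ref{thm:res} to $\Re f$, $g$ and $h$. Suppose that $\Re f$ is not bounded below on some chart. Then it equals $-x^mU_0$ there, with a positive unit $U_0$ and with $m_j<0$ for some $j$. For any values of the other variables, $|e^{-f}|$ grows faster than any power of $1/x_j$ as $x_j\to0$. This contradicts the integrability. So, after removing a set of smaller dimension, $\Re f+c_0\ge1$ on $D$ for some $c_0\in\NN$.

Now apply Theorem \ref{thm:res} to $f+c_0$, $\Im f$, $g$ and $h$. As $1/(f+c_0)$ is bounded, we have $f+c_0=x^{-a}U$ with $a\in\NN^n$ on each chart. Condition (1) of Definition \ref{def:prepared} holds, since a real normal function has constant sign.

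To obtain condition (2), take a rational $\delta\in(0,1)$ with $\delta|\partial_jU|<|U|/4$ on $[0,1]^n$ for all $j$. Cut the cube along the hyperplanes $x_j=\delta$. Each of the $2^n$ boxes is parametrized by $x_j=\delta y_j$ for $j$ in some set $S$, and $x_j=\delta+(1-\delta)y_j$ for $j\notin S$. Normal functions stay normal under this substitution. The new exponent of the phase is supported in $S$. The new unit $U'$ is $U$ times a positive function of the $y_j$ with $j\notin S$. So (1) still holds, and $\partial_{y_j}U'/U'=\delta\,\partial_jU/U$ for $j\in S$, which gives (2).
\end{proof}

\begin{lem}\label{lem:weight}
In the setting of Corollary \ref{cor:C}, suppose that $X$ is bounded. Then there is a nonzero polynomial $P\in R[t]$ such that $P(t)\,ge^{-f}$ is integrable over $D$.
\end{lem}
\begin{proof}
We may assume that $g$ has no zeros and that $u:=\Re f\ge1$. Put $A(t)=\int_{D_t}|g|e^{-u}\dd x$, which is finite for almost all $t\in\RR^m$. Apply Theorem \ref{thm:res} to the functions $g,u,t_1,\dots,t_m$ on $D$. On a chart $\phi$, with coordinates $y$, we have
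\[
|g\Jac\phi|\asymp y^b,\qquad u\asymp y^{-a},
\]
with $b\in\ZZ^{m+n}$ and $a\in\NN^{m+n}$. The components of $\pi=t\circ\phi$ are bounded, so they lie in $\cN_{m+n}$. Let $\mu$ be the measure $y^be^{-u}\dd y$ on the open cube. Then $\pi_*\mu$ is at most a constant times $A(t)\dd t$.

Call $j$ \emph{bad} if $a_j=0$ and $b_j<0$. For bad $j$, we claim that the restriction of $\pi$ to the open face $\{y_j=0\}$ has rank less than $m$ everywhere. Suppose that it has rank $m$ at $y^0$. Then $(\pi,y_j)$ is part of a coordinate system near $y^0$. In these coordinates, the density of $\mu$ on the side $y_j>0$ is at least a positive constant times $1/y_j$. So $\pi_*\mu(E)=\infty$ for every set $E$ of positive measure in a small ball around $\pi(y^0)$. Taking such an $E$ on which $A$ is bounded gives a contradiction.

By the claim, the images of the bad faces are semialgebraic sets of dimension less than $m$. Choose a nonzero $P_0\in R[t]$ which vanishes on all of them, for all charts. The function $P_0\circ\pi$ is analytic on the closed cube and vanishes on the bad faces, so $|P_0\circ\pi|\le C\prod_{j\text{ bad}}y_j$. Also, $e^{-u}\le C_Ny^{Na}$ for every $N$. For large $N$, the function $(P_0\circ\pi)^Ny^be^{-u}$ is therefore bounded on every chart, and we take $P=P_0^N$.
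\end{proof}

\section{Comparison of exponential periods}\label{sec:final}

\subsection{Convergent and regularized integrals}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:prep} with $h=1$ and the change of variables formula, any absolutely convergent integral \eqref{eq:KZ} is a finite sum of integrals as in Proposition \ref{prop:base}. So it lies in the ring $\Pmot$. The other inclusion is Remark \ref{rem:easy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\Sigma$ be the given interval. By Proposition \ref{prop:prep}, $Z$ is a finite sum of basic integrals, so it is enough to treat one basic integral \eqref{eq:basic}. Let $C\ge1$ bound the $|c_j|$. For large $N$, write $I=\sum r_\nu I_\nu$ as in Proposition \ref{prop:parts}. Since $e^{-f}$ is bounded, each $I_\nu$ converges and is holomorphic on the strip $|\Re s|<N/C$. For large $N$, this strip meets the strip $\Re s\in\Sigma$. Letting $N$ grow, we obtain the meromorphic continuation to $\CC$. Its poles are poles of the $r_\nu$, so they are rational.

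Let $s_0\in\QQ$ and $N>C|s_0|$. The Laurent coefficients of the $r_\nu$ at $s_0$ are rational. Write $I_\nu(s)=\int h_\nu^sg_\nu e^{-f_\nu}\dd x$. Then
\[
I_\nu^{(l)}(s_0)=\int h_\nu^{s_0}(\log h_\nu)^lg_\nu e^{-f_\nu}\dd x,
\]
with absolute convergence, and $h_\nu^{s_0}$ is semialgebraic. As in \cite{BB}, replace each logarithm by
\begin{equation}\label{eq:log}
\log h=\int_0^1\frac{h-1}{1+t(h-1)}\dd t.
\end{equation}
For fixed $h>0$, this integrand does not change sign, so the resulting multiple integral converges absolutely. Hence $I_\nu^{(l)}(s_0)$ lies in $\PKZ$, which equals $\Pmot$ by Theorem \ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(1) After the substitution $t_j\mapsto t_j/(1+|t_j|)$, with the Jacobian absorbed in $g$, we may assume that $X$ is bounded. Take $P$ from Lemma \ref{lem:weight} and put
\[
Z(s)=\int_{X\cap\{P\ne0\}}|P(t)|^sF(t)\dd t.
\]
This function is holomorphic for $\Re s>0$ and tends to $\int_XF\dd t$ as $s\downarrow0$. For $\Re s>1$, Fubini's theorem writes it as an absolutely convergent integral over $D\cap\{P\ne0\}$, to which Theorem \ref{thm:B} applies. The meromorphic continuation is thus regular at $0$, and its value $\int_XF\dd t$ lies in $\Pmot$.

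(2) Take $P$ from Lemma \ref{lem:weight}. Choose a rational $t_0\in(0,1)$ such that, on $(0,t_0]$, the polynomial $P$ has no zero and the remainder term is bounded by $t^{r_0}$. For large $\Re s$, the function $t^{s-1}/P(t)$ is bounded on $(0,t_0]$. So Theorem \ref{thm:B} applies to $Z(s)=\int_0^{t_0}t^{s-1}F(t)\dd t$.

The integral $\int_0^{t_0}t^{s+r-1}(\log t)^l\dd t$ differs from $(-1)^ll!\,(s+r)^{-l-1}$ by an entire function. Hence the meromorphic function
\[
Z(s)-\sum c_{r,l}\frac{(-1)^ll!}{(s+r)^{l+1}}
\]
is holomorphic for $\Re s>-r_0$, and it is $o(1/(s+r_0))$ as $s\downarrow-r_0$. So it is also regular at $-r_0$. If $c_{r,l}\ne0$, then $-r$ is a pole of $Z$, hence rational, and $(-1)^ll!\,c_{r,l}$ is a Laurent coefficient of $Z$ at $-r$. Thus $c_{r,l}\in\Pmot$.
\end{proof}

\begin{example}[Fourier transforms]
Let $f,g$ be semialgebraic on $\RR^n$, with $\Re f$ bounded below, and put $u=ge^{-f}$. Suppose that $(1+|x|)^{-N}u$ is integrable for some $N$, and that the tempered distribution $\widehat u$ is continuous near a point $\xi\in R^n$. Convolving $\widehat u$ with the heat kernel gives
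\[
\widehat u(\xi)=\lim_{t\downarrow0}\int_{\RR^n}u(x)e^{-\ii\xi\cdot x-t|x|^2}\dd x.
\]
So $\widehat u(\xi)\in\Pmot$ by Corollary \ref{cor:C}. This applies to $u=e^{\ii p}$ for any $p\in R[x]$, with no hypothesis on the behavior of $p$ at infinity.
\end{example}

\subsection{A single integrand}\label{sec:single}

Signs and factors $\ii$ will be absorbed by the following kernels.

\begin{lem}\label{lem:kernel}
For each $\lambda\in\{\pm1,\pm\ii\}$ there is a bounded semialgebraic function $\kappa_\lambda:\CC\to\RR_{\ge0}$, supported in $[0,1]+\ii[-3,3]$, such that
\[
\int_\CC\kappa_\lambda(w)e^{-w}\dd w_1\mathrm dw_2=\lambda,\qquad w=w_1+\ii w_2.
\]
\end{lem}
\begin{proof}
For any polynomial $p$, the function $(p+p'')e^{-\ii t}$ is the derivative of $(p'+\ii p)e^{-\ii t}$. Taking $p=(9-t^2)^2$, we see that the positive polynomial $q_0=p+p''=(t^2-3)^2+36$ satisfies $\int_{-3}^3q_0e^{-\ii t}\dd t=0$.

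Next take $p\in\QQ[t]$ with $p(3)=p'(3)=0$ and $p'(0)+\ii p(0)=-\lambda$. For a large integer $M$, the function
\[
q=(p+p'')\mathbf 1_{[0,3]}+Mq_0\mathbf 1_{[-3,3]}
\]
is nonnegative, and $\int qe^{-\ii t}\dd t=\lambda$. Finally, the function $\kappa(t)=(2-t)\mathbf 1_{[0,1]}(t)$ satisfies $\int\kappa e^{-t}\dd t=1$. Put $\kappa_\lambda(w)=\kappa(w_1)q(w_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
An integral as in the statement lies in $\PKZ=\Pmot$. Conversely, let $\alpha$ be given by \eqref{eq:KZ}. Apply Propositions \ref{prop:prep} and \ref{prop:parts} with $h=1$ and $N$ large, and evaluate at a rational $s$ which is not a pole of any $r_\nu$. This writes $\alpha$ as a finite sum of integrals
\begin{equation}\label{eq:small}
\int_{(0,1)^n}Ve^{-f}\dd x,\qquad \Re f\text{ bounded below},\quad(1+|f|)^4V\text{ bounded},
\end{equation}
with $V$ and $f$ continuous and semialgebraic. They are real if the original data are real.

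Call $\int_DVe^{-f}\dd x$ a \emph{positive integral} if the data are semialgebraic, $V\ge0$, the set $D$ and the function $(1+|f|)^3V$ are bounded, and $\Re f$ is bounded below.

\medskip\noindent\emph{Step 1. The complex case.}
Splitting $\Re V$ and $\Im V$ in \eqref{eq:small} into positive and negative parts, we write $\alpha$ as a sum of positive integrals multiplied by constants $\lambda\in\{\pm1,\pm\ii\}$. Consider one such term, and put $\rho=1/(1+|f|)$. By Lemma \ref{lem:kernel},
\[
\lambda e^{-f(x)}=\int_\CC\kappa_\lambda(\zeta-f(x))e^{-\zeta}\dd\zeta_1\mathrm d\zeta_2.
\]
For $0<y_3<\rho(x)$, substitute $\zeta=-(y_1+\ii y_2)/y_3$. Then average over $y_3$ against the probability measure $3\rho^{-3}y_3^2\dd y_3$. This gives
\[
\lambda\int_DVe^{-f}\dd x=\int\Theta(y,x)\exp\Big(\frac{y_1+\ii y_2}{y_3}\Big)\dd y\dd x,
\]
where $\Theta=3\rho^{-3}V\kappa_\lambda(\zeta-f)$ if $x\in D$ and $0<y_3<\rho(x)$, and $\Theta=0$ otherwise.

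The function $\Theta$ is semialgebraic, nonnegative and bounded. Where it is nonzero, we have $|y_1+\ii y_2|\le\rho\,(|f|+4)\le4$ and $\Re\zeta\ge\Re f$. So the set $\{(y,x,r)\mid0<r<\Theta(y,x)\}$ is bounded, and the exponential is bounded on it. Its closure differs from it by a null set and serves as $K$ for this term. To add several terms, multiply the sets by unit cubes so that they lie in the same space, and translate them in the last coordinate so that they are disjoint.

\medskip\noindent\emph{Step 2. The real case, up to a finite sum.}
The same construction, with the kernel $\kappa$ from the proof of Lemma \ref{lem:kernel}, with $\zeta=-y_1/y_2$ and with the measure $2\rho^{-2}y_2\dd y_2$, turns a positive integral with real phase into an integral of $\exp(y_1/y_2)$. We may assume that $\alpha>0$. It remains to write $\alpha$ as a sum of positive integrals with real phases. As in \cite{VS} for volumes, we first approximate by boxes.

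Choose an integer $M>0$ with $|V|\le M$ and $f\ge-M$ in all the integrals \eqref{eq:small}. Cut the cubes into boxes $Q$ of side $1/l$, and attach rational numbers $v,t$ to each box. If $Q$ touches the boundary of its cube, put $v=t=-M$. Otherwise take $v\le\inf_QV$, and then take $t\ge\sup_Qf$ if $v\ge0$ and $t\le\inf_Qf$ if $v<0$, always within $1/l$ of the stated bound. By dominated convergence, the sum
\[
\beta=\sum_Q\vol(Q)\,ve^{-t}
\]
tends to $\alpha$ as $l\to\infty$. Fix $l$ with $\beta>0$. Write $V_\pm=\max(\pm V,0)$. On each box,
\[
Ve^{-f}-ve^{-t}=
\begin{cases}
(V-v)e^{-f}+v\int_f^te^{-\tau}\dd\tau&\text{if }v\ge0,\\[1mm]
V_+e^{-f}+V_-\int_t^fe^{-\tau}\dd\tau+(-v-V_-)e^{-t}&\text{if }v<0.
\end{cases}
\]
Substitute $\tau=t+\theta(f-t)$ with $0<\theta<1$. By the bound in \eqref{eq:small}, the integral over $Q$ of each term is then a positive integral. So $\alpha-\beta$ has the required form.

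\medskip\noindent\emph{Step 3. The finite sum.}
Write $\beta=\sum_{j=1}^rq_je^{-t_j}$, with nonzero rational $q_j$ and rational $t_1>\dots>t_r$. Taylor's formula at $t_r$ gives
\[
\beta=\beta_Ne^{-t_r}+\frac{(-1)^{N+1}}{N!}\int_{t_r}^{t_1}\sum_{j}q_j(t_j-\tau)_+^N\,e^{-\tau}\dd\tau,
\qquad
\beta_N=\sum_jq_j\sum_{\nu=0}^N\frac{(t_r-t_j)^\nu}{\nu!}.
\]
The rational numbers $\beta_N$ tend to $e^{t_r}\beta>0$. For $j>1$ and $t_r\le\tau<t_1$, we have
\[
\frac{(t_j-\tau)_+}{t_1-\tau}\le\frac{t_j-t_r}{t_1-t_r}<1.
\]
So, for large $N$, the sum under the integral has the sign of $q_1$. For large $N$ of the appropriate parity, both terms are therefore positive integrals, the first one over $\RR^0$.
\end{proof}

\subsection{Generalizations}
In \cite{CHH}, the base field is any subfield $k'\subset\CC$ which is algebraic over $k'\cap\RR$. This case follows from ours by taking for $R$ the real closure of $k'\cap\RR$ in $\RR$. Indeed, these two real fields define the same semialgebraic sets, and $\Pmot$ is unchanged under algebraic extensions of the base field, by \cite[Lemma 10.13 and Theorem 13.4]{CH}.

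One may also allow logarithms in the amplitude. Let $g$ be a polynomial in semialgebraic functions and in logarithms of positive semialgebraic functions, and let $\Re f$ be bounded below. By \eqref{eq:log}, the function $ge^{-f}$ is a fiber integral as in Corollary \ref{cor:C}. If it is integrable, then its integral lies in $\Pmot$, even when the individual terms of $g$ give divergent integrals.

\subsection{Open questions}
We do not know whether the lower bound on $\Re f$ can be dropped from Corollary \ref{cor:C}. In Theorems \ref{thm:A} and \ref{thm:B} it is a consequence of absolute convergence.

Some authors require the real and imaginary parts of an exponential period to be integrals \eqref{eq:KZ} with real $f$, see \cite[D\'efinition 2.8]{Fr}. Such numbers lie in $\Pmot$, but we do not know whether, for instance, $\cos1$ is one of them.

Finally, Theorem \ref{thm:A} compares numbers. One may ask whether the relations given by additivity, change of variables and the Stokes formula for the integrals \eqref{eq:KZ} are exactly the motivic relations.

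\end{document}
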